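\documentclass[runningheads,envcountsame,envcountsect,11pt]{llncs}
\usepackage[a4paper,margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,tabularx,hyperref}

\newcommand{\SI}{\textsc{Subgraph Isomorphism}}
\newcommand{\BEM}{\textsc{Bipartite Exact Matching}}
\newcommand{\MSS}{\textsc{Multidimensional Subset Sum}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\defproblem}[3]{\par\medskip\noindent
\begin{tabularx}{\textwidth}{@{\hspace{1.5em}}lX}
\multicolumn{2}{@{\hspace{1.5em}}l}{#1}\\
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabularx}\par\medskip}

\begin{document}

\title{Subgraph Isomorphism on Graph Classes that Are Closed under Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We classify \SI{} on all graph classes that are closed under subgraphs. The problem is NP-complete if the class contains all linear forests or, for some $\ell$, all forests of double brooms with handles of length $\ell$. On every other such class it is solvable in randomized polynomial time. In particular, it is NP-complete on $P_5$-minor free graphs, which settles the cases left open by Bodlaender et al.\ (Algorithmica, 2020). For a single forbidden minor $H$ we obtain a trichotomy. The problem is NP-complete unless $H$ is a linear forest whose components have at most four vertices. In the latter case, let $p$ be the number of four-vertex components. The problem is in P if $p\le 2$, and it is polynomially equivalent to \BEM{} if $p\ge 3$. We solve it in randomized time $f(|V(H)|)\cdot n^{O(2^p)}$ and show that the exponent is optimal up to a constant factor under the randomized Exponential Time Hypothesis. We also show that the problem is W[1]-hard parameterized by the order of $H$.

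\keywords{Subgraph isomorphism \and minor-free graphs \and monotone graph classes \and exact matching \and parameterized complexity}
\end{abstract}

\section{Introduction}

An \emph{embedding} of a graph $Q$ into a graph $G$ is an injective map $\eta\colon V(Q)\to V(G)$ that sends edges to edges. We write $Q\preceq G$ when one exists. Our subject is the corresponding decision problem.

\defproblem{\SI}{A \emph{host} graph $G$ and a \emph{pattern} graph $Q$, with $n$ vertices in total.}{Is there an embedding of $Q$ into $G$?}

We speak of the problem \emph{on} a class $\mathcal C$ when both graphs are promised to lie in $\mathcal C$. The pattern may be as large as the host, and so even very simple classes are hard. The problem is polynomial-time solvable on trees~\cite{Matula78}, but it is NP-complete on \emph{linear forests}, that is, on disjoint unions of paths~\cite{GJ79,BHK20}. Marx and Pilipczuk~\cite{MP14} mapped its complexity under many combinations of parameters. Jansen and Marx~\cite{JM15} studied the setting in which only the pattern is restricted to a hereditary class.

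The work closest to ours is that of Bodlaender, Hanaka, Kobayashi, Kobayashi, Okamoto, Otachi, and van der Zanden~\cite{BHK20}, who considered the graphs that exclude one graph $H$ as a subgraph, a topological minor, or a minor. They proved NP-completeness when $H$ is not a linear forest, has a component with at least six vertices, or has three components with five vertices. For linear forests $H$ whose components have at most four vertices, they gave a randomized XP algorithm parameterized by the order of $H$. If at most one component has four vertices, they gave a deterministic fixed-parameter algorithm. They reduced the remaining cases to two, in which $H$ consists of one or two five-vertex paths. These two cases are recorded as open by Johnson et al.~\cite{JMO25} and, in 2026, by Eagling-Vose et al.~\cite{EKL26}.

The randomness in the algorithm of~\cite{BHK20} comes from a weighted form of the following problem, which goes back to Papadimitriou and Yannakakis~\cite{PY82}.

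\defproblem{\BEM}{A bipartite graph with red and blue edges, and an integer $t\ge0$.}{Is there a perfect matching with exactly $t$ red edges?}

Mulmuley, Vazirani, and Vazirani~\cite{MVV87} showed that this problem is in RP. Finding a deterministic polynomial-time algorithm is a long-standing question. A recent preprint of Du~\cite{Du26} claims one. We have not verified this claim, and none of our results depends on it. For general graphs, the question is still listed as open in~\cite{Goel26,KKO26}. Exact matching also underlies the recent randomized algorithms of Koana, Kumabe, and Otachi~\cite{KKO26} for the induced variant of our problem.

\subsection{Our results}

We write $P_k$ for the path with $k$ vertices, $X\cup Y$ for a disjoint union, and $kX$ for $k$ disjoint copies of $X$. For $\ell\ge1$, the \emph{double broom} $B_\ell(a,b)$ consists of a path with $\ell$ edges, $a$ pendant vertices attached to one end, and $b$ pendant vertices attached to the other end. We call it an \emph{$\ell$-broom}, and we call the two ends of the path its \emph{centers}. The $1$-brooms are the \emph{double stars}.

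Our first theorem covers every choice of a single forbidden graph.

\begin{theorem}\label{thm:single}
Fix a graph $H$, and let $\mathcal C$ be the class of graphs that exclude $H$ as a subgraph, as a topological minor, or as a minor. If $H$ is not a linear forest or has a component with at least five vertices, then \SI{} on $\mathcal C$ is NP-complete. Otherwise, let $p$ be the number of four-vertex components of $H$. Then the problem is
\begin{itemize}
\item solvable in deterministic time $f(|V(H)|)\cdot n^{O(1)}$ if $p\le2$;
\item polynomially equivalent to \BEM{}, and hence in RP, if $p\ge3$.
\end{itemize}
\end{theorem}

Here and below, $f$ denotes a computable function, and the constants in the exponents do not depend on $H$. Theorem~\ref{thm:single} settles both open cases of~\cite{BHK20} and extends the deterministic range from $p\le1$ to $p\le2$. It also shows that any further extension would derandomize \BEM{}.

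We next determine the order of the exponent. On $pP_4$-minor free graphs, the algorithm of~\cite{BHK20} takes time $n^{O(16^p)}$. Assuming the Exponential Time Hypothesis (ETH), the right base is $2$.

\begin{theorem}\label{thm:exponent}
Let $H$ be a linear forest with $p$ components of order four and no larger component. Then \SI{} on $H$-minor free graphs can be solved in randomized time $f(|V(H)|)\cdot n^{O(2^p)}$. Moreover:
\begin{itemize}
\item assuming ETH, there is a constant $\varepsilon>0$ such that, for every $H$ with $p$ sufficiently large, no algorithm solves it in time $O(n^{\varepsilon2^p})$;
\item it is W[1]-hard parameterized by $|V(H)|$, even for $H=pP_4$.
\end{itemize}
The first lower bound holds for randomized algorithms under the randomized ETH.
\end{theorem}

Finally, we allow any family of forbidden graphs, finite or infinite. A class is \emph{monotone} if it is closed under subgraphs. Every minor-closed class is monotone.

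\begin{theorem}\label{thm:monotone}
Let $\mathcal C$ be a monotone class. If $\mathcal C$ contains all linear forests, or contains all disjoint unions of $\ell$-brooms for some $\ell\ge1$, then \SI{} on $\mathcal C$ is NP-complete. Otherwise, it reduces in polynomial time to \BEM{} and is solvable in randomized polynomial time.
\end{theorem}

We do not prove that all tractable cases are in P. By Theorems~\ref{thm:single} and~\ref{thm:monotone}, this holds if and only if \BEM{} is in P.

Section~\ref{sec:connected} contains the NP-hardness proof. Theorems~\ref{thm:single} and~\ref{thm:exponent} are proved in Section~\ref{sec:disconnected}, and Theorem~\ref{thm:monotone} in Section~\ref{sec:family}.

\section{Preliminaries and basic tools}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. A graph is \emph{$H$-free} if it has no subgraph isomorphic to $H$. For a linear forest $H$, this is the same as excluding $H$ as a minor or as a topological minor. A component is \emph{nontrivial} if it has an edge. A \emph{star} is a graph $K_{1,s}$ with $s\ge1$.

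The \emph{$P_4$-hitting number} of $G$ is the least number of vertices whose deletion makes $G$ $P_4$-free. If it is at most $k$, then $G$ is $(k+1)P_4$-free. The \emph{vertex integrity} of $G$ is the minimum, over $S\subseteq V(G)$, of $|S|$ plus the largest order of a component of $G-S$. It does not increase when we pass to a subgraph. Testing whether it is at most $k$ is fixed-parameter tractable in $k$~\cite{DDH16}. We use three known facts.

\begin{proposition}[\cite{BHK20}]\label{prop:known}
\begin{enumerate}
\item[(a)] \SI{} is NP-complete on linear forests.
\item[(b)] Every nontrivial component of a $P_4$-free graph is a star or a triangle.
\item[(c)] On graphs of vertex integrity at most $k$, \SI{} can be solved in deterministic time $f(k)\cdot n^{O(1)}$.
\end{enumerate}
\end{proposition}

\subsection{Matchings with vector weights}

We say that a problem \emph{reduces to \BEM{} in time $g(n)$} if a deterministic algorithm with this running time outputs a list of instances of \BEM{}, and the input is a yes-instance exactly when some listed instance is. By~\cite{MVV87}, the problem then has a randomized $g(n)^{O(1)}$-time algorithm that rejects all no-instances and accepts each yes-instance with probability at least $1/2$.

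Let $|X|=|Y|\le n$, and suppose that we are given a set $W(x,y)\subseteq\{0,\dots,n\}^d$ for all $x\in X$ and $y\in Y$. A \emph{selection} consists of a bijection $\pi\colon X\to Y$ and a vector $w_x\in W(x,\pi(x))$ for each $x\in X$. Its \emph{weight} is $\sum_x w_x$. The next lemma is standard.

\begin{lemma}\label{lem:selection}
Deciding whether some selection has a given weight $w^*\in\{0,\dots,n\}^d$ reduces to \BEM{} in time $n^{O(d)}$.
\end{lemma}
\begin{proof}
Read each vector $w$ as a number $\langle w\rangle$ in base $n^2+1$. Adding at most $n$ of these numbers produces no carry. For all $x$, $y$, and $w\in W(x,y)$, join $x$ to $y$ by a new path with $2\langle w\rangle+1$ edges. Make its odd-numbered edges red, except for the last one, and make all other edges blue. The resulting graph is bipartite.

On each path, a perfect matching uses either exactly the odd-numbered edges or exactly the even-numbered edges. In the first case these edges cover $x$ and $y$, and $\langle w\rangle$ of them are red. In the second case they cover neither $x$ nor $y$, and none is red. Hence perfect matchings with $\langle w^*\rangle$ red edges correspond to selections of weight $w^*$.
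\qed
\end{proof}

\subsection{Colored graphs}

Following~\cite{BHK20}, we record adjacency to a small vertex set by colors. In a \emph{colored graph}, every vertex $v$ has a color $\col(v)$, which is a subset of a fixed ground set. An embedding $\eta$ between colored graphs must also satisfy $\col(u)\subseteq\col(\eta(u))$ for all $u$. An ordinary graph is treated as having all colors empty. The next two lemmas translate in both directions between colors and vertices.

\begin{lemma}\label{lem:guess}
Let $G$ and $Q$ be colored graphs, and let $T\subseteq V(G)$ be disjoint from the ground set. Let $G'$ be $G-T$, with $N_G(v)\cap T$ added to the color of each vertex $v$. In time $n^{O(|T|+1)}$ we can list colored graphs, each with at most $|V(Q)|$ vertices, such that $Q\preceq G$ if and only if $Q'\preceq G'$ for some listed graph $Q'$.
\end{lemma}
\begin{proof}
Enumerate all pairs of a set $S\subseteq V(Q)$ and an embedding $\phi$ of $Q[S]$ into $G[T]$. There are at most $(n+1)^{|T|}$ such pairs. For each of them, list the graph $Q'=Q-S$, with $\phi(N_Q(u)\cap S)$ added to the color of each vertex $u$. An injection from $V(Q)\setminus S$ to $V(G)\setminus T$ extends $\phi$ to an embedding of $Q$ exactly when it is an embedding of $Q'$ into $G'$. Every embedding $\eta$ arises in this way, with $S=\eta^{-1}(T)$.
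\qed
\end{proof}

\begin{lemma}\label{lem:apex}
Let $G'$ and $Q'$ be $P_4$-free graphs with $n$ vertices in total, colored with subsets of $[k]$. In time polynomial in $n+k$ we can construct ordinary graphs $G$ and $Q$, of $P_4$-hitting number at most $k$ and order $O(k^2(n+k))$, such that $Q\preceq G$ if and only if $Q'\preceq G'$.
\end{lemma}
\begin{proof}
We first observe that adding isolated vertices $u$ and $v$ of the same color to the pattern and the host, respectively, does not change the answer. An old embedding extends by $u\mapsto v$. Conversely, let $\eta$ be an embedding of the enlarged pattern. If no old vertex is mapped to $v$, we restrict $\eta$ to the old vertices. If an old vertex $u'$ is mapped to $v$, then $u'$ is isolated and $\col(u')\subseteq\col(v)=\col(u)\subseteq\col(\eta(u))$. So we can map $u'$ to $\eta(u)$ instead.

Let $N=n+k+1$. For each $i\in[k]$, add $iN$ isolated vertices of color $\{i\}$ to both graphs. Then add a vertex $g_i$ to the host and a vertex $q_i$ to the pattern, each adjacent to the vertices of its graph whose colors contain $i$. Forgetting the colors gives $G$ and $Q$.

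The degrees of $g_i$ and $q_i$ lie in the interval $[iN,(i+1)N)$, and all other degrees are less than $N$. Considering $i=k,k-1,\dots,1$ in turn, we see that every embedding maps $q_i$ to $g_i$. The embeddings of $Q$ into $G$ therefore correspond to the embeddings between the enlarged colored graphs. Deleting the vertices $g_i$ and $q_i$ leaves $P_4$-free graphs.
\qed
\end{proof}

\section{Forbidding a connected graph}\label{sec:connected}

The only connected graph not covered by~\cite{BHK20} is $P_5$. Stars and double stars are $P_5$-free, so the case $\ell=1$ of the next theorem settles it. Larger values of $\ell$ are needed in Section~\ref{sec:family}.

The reduction for $3P_5$ in~\cite{BHK20} encodes a truth value by the choice between two double stars, and it uses two extra vertices to keep the gadgets apart. We use the same kind of choice, once for each occurrence of a variable, and keep the gadgets apart by counting degrees.

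\begin{theorem}\label{thm:brooms}
For every fixed $\ell\ge1$, \SI{} is NP-complete when the host is a disjoint union of $\ell$-brooms and the pattern is a disjoint union of $\ell$-brooms and stars.
\end{theorem}
\begin{proof}
Membership in NP is clear. We reduce from \textsc{Sat} restricted to formulas in which every clause is nonempty and has no repeated variable, and every variable occurs twice positively and once negatively. This restriction is NP-hard by Tovey's transformation~\cite{Tovey84}, which goes as follows. Duplicate every clause. Replace the $r\ge2$ occurrences of each variable by new variables $y_1,\dots,y_r$, and add the clauses $y_i\vee\overline{y}_{i+1}$, with indices modulo $r$. Finally, exchange the two literals of each new variable that occurs twice negatively.

Number the variables $x_1,\dots,x_s$ and the clauses $C_{s+1},\dots,C_{s+m}$. For $q\in[s+m]$ and $a\in[3]$, put
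\[
\sigma(q,a)=6q+2a .
\]
These numbers are even, are at least $8$, and increase with the lexicographic order of $(q,a)$. We say that a center of a broom or a star with $\sigma(q,a)$ pendant vertices lies in \emph{block} $q$ and has \emph{level} $a$.

For each variable, let $e_1,e_2$ be its positive occurrences and $e_3$ its negative occurrence. We give each occurrence $e$ two levels $a_e<b_e$:
\[
(a_{e_1},b_{e_1})=(1,2),\qquad (a_{e_2},b_{e_2})=(2,3),\qquad (a_{e_3},b_{e_3})=(1,3).
\]
For each occurrence $e$ of a variable $x_i$ in a clause $C_j$, the host $G$ has the two components
\[
T_e=B_\ell\bigl(\sigma(i,a_e),\sigma(j,2)\bigr),\qquad
F_e=B_\ell\bigl(\sigma(i,b_e),\sigma(j,1)\bigr).
\]
The pattern $Q$ has the following components:
\begin{itemize}
\item for each occurrence $e$ of $x_i$ in $C_j$, the broom $R_e=B_\ell(\sigma(i,a_e),\sigma(j,1))$;
\item for each variable $x_i$, three stars in block $i$, of levels $1$, $2$, and $3$;
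\item for each clause $C_j$, one star of level $2$ and $|C_j|-1$ stars of level $1$, all in block $j$.
\end{itemize}
The construction takes polynomial time. We claim that $Q\preceq G$ if and only if the formula is satisfiable.

\paragraph{The if direction:}
Fix a satisfying assignment. Call $T_e$ \emph{free} if the literal at $e$ is true, and call $F_e$ free otherwise. Embed $R_e$ into the one of $T_e$ and $F_e$ that is not free.

In the block of a variable, the centers of the free brooms coming from $e_1,e_2,e_3$ have levels $1,2,3$ if the variable is true, and levels $2,3,1$ if it is false. In the block of a clause $C_j$ there are $|C_j|$ centers of free brooms, and at least one of them has level $2$. Thus each star of $Q$ can be given its own center of a free broom, in the same block and of at least the same level. We embed the star into that center and its pendant vertices.

\paragraph{The only if direction:}
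Let $\eta$ be an embedding. Vertices of $G$ other than centers have degree at most $2$, so $\eta$ maps centers to centers. Suppose that a center with $\sigma$ pendant vertices is mapped to one with $\sigma'$ pendant vertices. Comparing degrees gives $\sigma\le\sigma'+1$, and since both numbers are even, $\sigma\le\sigma'$. In particular, no center is mapped to a lower block.

Each block has the same number of centers in $Q$ as in $G$, namely $6$ for a variable and $2|C_j|$ for a clause $C_j$. By downward induction on $q$, the centers of $Q$ in block $q$ are mapped bijectively onto the centers of $G$ in block $q$. No level decreases under this map.

Let $e$ be an occurrence of $x_i$ in $C_j$. The only components of $G$ with centers in both blocks $i$ and $j$ are $T_e$ and $F_e$. As $R_e$ is connected, it is mapped into one of them. Call the other one \emph{free}. The centers of the free brooms are then exactly the images of the centers of the stars.

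Consider a variable. Of the three centers of free brooms in its block, at most one has level $1$ and at least one has level $3$. If $T_{e_1}$ and $T_{e_3}$ were both free, two of these centers would have level $1$. If $T_{e_2}$ and $T_{e_3}$ were both free, none would have level $3$, because $b_{e_1}=2$. So we may set the variable to false if $T_{e_3}$ is free and to true otherwise, and then the literal at $e$ is true whenever $T_e$ is free.

For each clause $C_j$, the star of level $2$ in block $j$ is mapped into a free broom with a center of level $2$ in that block. This broom is $T_e$ for an occurrence $e$ in $C_j$. Hence $C_j$ is satisfied.
\qed
\end{proof}

This proves the first assertion of Theorem~\ref{thm:single}. Indeed, if $H$ is not a linear forest, then $\mathcal C$ contains all linear forests, and Proposition~\ref{prop:known}(a) applies. If $H$ is a linear forest with a component of order at least five, then $\mathcal C$ contains all $P_5$-free graphs, and Theorem~\ref{thm:brooms} applies.

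\section{Forbidding a disconnected graph}\label{sec:disconnected}

It remains to treat linear forests $H$ with $p$ components of order four and no larger component. Corollary~\ref{cor:general} below gives the algorithms in Theorems~\ref{thm:single} and~\ref{thm:exponent}. Since every $pP_4$-free graph is $H$-free, Theorem~\ref{thm:bem} and Corollary~\ref{cor:lower} give the hardness statements.

\subsection{Subgraph isomorphism on $pP_4$-minor free graphs}

A $pP_4$-free graph may have $P_4$-hitting number as large as $4(p-1)$. We show that a somewhat larger hitting set can be chosen so that at most $p-1$ of its vertices interact with the remaining stars and triangles.

\begin{lemma}\label{lem:major}
Given a $pP_4$-free graph $G$, where $p\ge1$, we can find in polynomial time sets $M\subseteq T\subseteq V(G)$ with $|M|\le p-1$ and $|T|\le16p^2$ such that $G-T$ is $P_4$-free and no vertex of $T\setminus M$ has a neighbor in a nontrivial component of $G-T$.
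\end{lemma}
\begin{proof}
Let $T_0$ be the vertex set of a maximal family of disjoint copies of $P_4$. Then $|T_0|\le4(p-1)$ and $G-T_0$ is $P_4$-free. Let $M$ consist of the vertices of $T_0$ that have neighbors in at least $2p$ nontrivial components of $G-T_0$.

Suppose that $|M|\ge p$. Choose $p$ vertices of $M$, and greedily assign two adjacent nontrivial components to each of them, using no component twice. Let $v$ be a chosen vertex, let $a$ and $b$ be neighbors of $v$ in its two components, and let $a'$ be a neighbor of $a$ in the component of $a$. Then $a'avb$ is a path. These $p$ paths are disjoint, a contradiction. Hence $|M|\le p-1$.

At most $4(p-1)(2p-1)$ nontrivial components of $G-T_0$ have a neighbor in $T_0\setminus M$. By Proposition~\ref{prop:known}(b), each of them has a vertex cover of size at most two. Let $T$ be the union of $T_0$ and these covers. Then $|T|\le4(p-1)(4p-1)\le16p^2$. Every nontrivial component of $G-T$ is a component of $G-T_0$ with no neighbor in $T_0\setminus M$. It has no neighbor in $T\setminus T_0$ either, since those vertices lie in other components of $G-T_0$.
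\qed
\end{proof}

Our algorithm is the color histogram method of~\cite{BHK20}, with histograms taken over $M$ instead of the whole hitting set. It has three steps:
\begin{enumerate}
\item guess the part of the embedding that uses $T$;
\item guess how many host vertices of each color are used by the nontrivial pattern components, and check that the isolated pattern vertices fit into the rest;
\item match the nontrivial components so that these numbers are met.
\end{enumerate}

\begin{theorem}\label{thm:pP4}
For $pP_4$-free hosts and arbitrary patterns, \SI{} reduces to \BEM{} in time $n^{O(2^p)}$. If $p\le2$, it is solvable in deterministic polynomial time.
\end{theorem}
\begin{proof}
Take $M$ and $T$ from Lemma~\ref{lem:major}, and apply Lemma~\ref{lem:guess} to $T$. This takes time $n^{O(p^2)}\le n^{O(2^p)}$. Fix a listed graph $Q'$. We have to decide whether $Q'\preceq G'$.

Let $X$ and $Y$ be the sets of nontrivial components of $G'$ and $Q'$, respectively. A member of $X$ has no two disjoint edges, so it can receive at most one member of $Y$. We discard $Q'$ if $|Y|>|X|$. Otherwise we add empty graphs to $Y$ until $|Y|=|X|$.

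\paragraph{Computing histograms:}
Every vertex in a member of $X$ has one of the $d=2^{|M|}$ subsets of $M$ as its color. The \emph{histogram} of a set of such vertices is the vector $h\in\{0,\dots,n\}^d$ whose entry $h(C)$ counts its vertices of color $C$. For $D\in X$ and $K\in Y$, let $W(D,K)$ be the set of histograms of the images of embeddings of $K$ into $D$.

These sets can be computed in time $n^{O(d)}$. If $K$ is empty, the set contains only the zero vector. If $D$ is a triangle, we use brute force. Otherwise $D$ is a star with a center $z$, and some vertex $u$ of $K$ must be mapped to $z$. We try every $u$ that meets all edges of $K$ and satisfies $\col(u)\subseteq\col(z)$. Leaves of $D$ of the same color are interchangeable. So for each candidate $h$ we pick any set of leaves that together with $z$ has histogram $h$, if there is one. We then test by bipartite matching whether $V(K)\setminus\{u\}$ maps bijectively onto this set in a way that respects the colors.

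\paragraph{Combining the components:}
Call $h$ \emph{realizable} if it is the weight of a selection for the sets $W(D,K)$. The realizable vectors are exactly the histograms of the images of embeddings of the union of $Y$ into $G'$.

Call $h$ \emph{admissible} if we can delete $h(C)$ vertices of color $C$ from $G'$, for every $C\subseteq M$, and embed the isolated vertices of $Q'$ into what remains. Only colors matter for isolated pattern vertices. Thus admissibility does not depend on which vertices are deleted, and it can be tested by bipartite matching.

Now $Q'\preceq G'$ if and only if some vector is both realizable and admissible. For each admissible vector we output the instance given by Lemma~\ref{lem:selection}. Since $d\le2^{p-1}$, the total time is $n^{O(2^p)}$.

\paragraph{The case $p\le2$:}
Here $|M|\le1$, so the only colors in the histograms are $\emptyset$ and $M$. Let the \emph{cost} of a histogram be the number of vertices of nonempty color that it counts. All realizable vectors have the same sum of entries, so each is determined by its cost. Lowering the cost replaces unused host vertices of color $\emptyset$ by unused host vertices of color $M$, which preserves admissibility. It therefore suffices to test the realizable vector of minimum cost, if there is a realizable vector at all. We find it by computing a minimum-weight perfect matching between $X$ and $Y$. A pair $(D,K)$ is allowed if $W(D,K)\ne\emptyset$, and its weight is the least cost of a vector in $W(D,K)$.
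\qed
\end{proof}

Smaller components of $H$ do not affect the exponent. The argument is the one used for $p=1$ in~\cite{BHK20}.

\begin{corollary}\label{cor:general}
Let $H$ be a linear forest with $p$ components of order four and no larger component. On $H$-free graphs, \SI{} reduces to \BEM{} in time $f(|V(H)|)\cdot n^{O(2^p)}$. If $p\le2$, it is solvable in deterministic time $f(|V(H)|)\cdot n^{O(1)}$.
\end{corollary}
\begin{proof}
Let $r$ be the number of other components of $H$. Then $G$ is $(pP_4\cup rP_3)$-free. In time $n^{O(p+1)}$ we search for a copy of $pP_4$ in $G$. If there is none, we apply Theorem~\ref{thm:pP4}.

Otherwise, consider deleting this copy and then a maximal family of disjoint copies of $P_3$. The family has fewer than $r$ members, and the remaining components have at most two vertices. So $G$ has vertex integrity at most $4p+3r$. We reject if the vertex integrity of $Q$ exceeds this bound, and we apply Proposition~\ref{prop:known}(c) if it does not.
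\qed
\end{proof}

\subsection{Subgraph isomorphism on $3P_4$-minor free graphs}

For $p=3$ there are two incomparable colors, $\{1\}$ and $\{2\}$. This is already enough to express an exact count. To make a star fit only its intended targets, we let one leaf count increase with an index while another decreases. Tags of this kind are also used in~\cite{BHK20}.

\begin{theorem}\label{thm:bem}
There is a polynomial-time many-one reduction from \BEM{} to \SI{} on graphs of $P_4$-hitting number at most $2$, and hence on $3P_4$-free graphs.
\end{theorem}
\begin{proof}
We may assume that the given bipartite graph has sides $\{x_1,\dots,x_m\}$ and $\{y_1,\dots,y_m\}$ with $m\ge1$, that it has no isolated vertex, and that $t\le m$. Let $E$ be its edge set. Put $\rho_e=1$ if the edge $e$ is red, and $\rho_e=0$ if it is blue. By Lemma~\ref{lem:apex}, it suffices to construct forests of stars and isolated vertices colored with subsets of $\{1,2\}$.

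We use the following stars. Their centers have color $\emptyset$, and the table gives the number of leaves of each color.
\[
\begin{array}{l|c|c|c|c}
 & \ \{1,2\}\ & \{1\} & \{2\} & \emptyset\\ \hline
S_e\ \ (e=x_iy_j)\ & i & \ 4m-3i+\rho_e\ & \ m+2j-i+1-\rho_e\ & \ 3m+3i-3j\\
L_i & i & 4m-3i & 0 & 0\\
R_j & 0 & 0 & m+2j & 7m+1-3j
\end{array}
\]
The host $G'$ consists of the stars $S_e$ for $e\in E$. Put $Z=3m(m+1)/2$. The pattern $Q'$ consists of
\begin{itemize}
\item one copy of $L_i$ for each $i\in[m]$;
\item $\deg(y_j)-1$ copies of $R_j$ for each $j\in[m]$;
\item $t$ isolated vertices of color $\{1\}$ and $Z-t$ isolated vertices of color $\{2\}$.
\end{itemize}
Every star has at least two leaves, so an embedding maps centers to centers. Both graphs have $|E|$ stars, so each host star receives exactly one pattern star.

\paragraph{Embedding one star:}
Let $e=x_iy_j$. The star $S_e$ has $8m+1-j$ leaves. Of these, $i$ have color $\{1,2\}$, exactly $4m-2i+\rho_e$ have a color containing $1$, and exactly $m+2j+1-\rho_e$ have a color containing $2$.

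If $L_a\preceq S_e$, then $a\le i$ and $4m-2a\le4m-2i+\rho_e$, which forces $a=i$. Conversely, $L_i\preceq S_e$. Every embedding of $L_i$ into $S_e$ spends all leaves of color $\{1,2\}$ on pattern leaves of that color. It therefore leaves unused exactly $\rho_e$ vertices of color $\{1\}$, exactly $m+2j-i+1-\rho_e$ vertices of color $\{2\}$, and otherwise only vertices of color $\emptyset$.

The star $R_b$ has $8m+1-b$ leaves. If $R_b\preceq S_e$, then $8m+1-b\le8m+1-j$ and $m+2b\le m+2j+1$, which forces $b=j$. Conversely, $R_j\preceq S_e$, and every such embedding uses all vertices of $S_e$.

\paragraph{Embedding the whole pattern:}
Consider an embedding of all pattern stars, and let $F$ be the set of edges $e$ for which $S_e$ receives a star $L_i$. Each $x_i$ meets exactly one edge of $F$. So does each $y_j$, because the copies of $R_j$ occupy all but one of the stars $S_e$ with $e$ incident to $y_j$. Thus $F$ is a perfect matching. Conversely, every perfect matching arises from an embedding of the stars in this way.

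Let $F$ have $r$ red edges. Then $r$ unused host vertices have color $\{1\}$, none has color $\{1,2\}$, and the number of color $\{2\}$ is
\[
\sum_{x_iy_j\in F}(m+2j-i+1)-r=Z-r .
\]
The isolated pattern vertices can be added if and only if $t\le r$ and $Z-t\le Z-r$, that is, $r=t$.
\qed
\end{proof}

\subsection{Lower bounds for many copies of $P_4$}

With $k$ colors in the ground set, we can express a number of exact counts that is proportional to $2^k$. We reduce from the following problem, which is W[1]-hard parameterized by $d$ even when all numbers are written in unary~\cite[Lemma~3]{GKO21}.

\defproblem{\MSS}{Vectors $v_1,\dots,v_m,\tau$ of nonnegative integers, all of dimension $d$.}{Is there a set $I\subseteq[m]$ with $\sum_{i\in I}v_i=\tau$?}

We write $\|v\|$ for the sum of the entries of $v$, and we put $V=\sum_i\|v_i\|$. We may assume that $m\ge1$ and $\|\tau\|\le V$.

\begin{theorem}\label{thm:mss}
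Let $k\ge4$ and $d<2^{k-3}$. In time polynomial in $m+V+d+k$, we can transform an instance of \MSS{} into an equivalent instance of \SI{} whose graphs have $P_4$-hitting number at most $k$ and order $O(k^2(m^2+V+k))$.
\end{theorem}
\begin{proof}
Let $A=\{3,\dots,k\}$. Choose distinct sets $C_0,\dots,C_d\subseteq A$ that all contain the element $3$. A \emph{$j$-pair} consists of one vertex of color $C_j$ and one vertex of color $A\setminus C_j$. Among the vertices of all pairs, the color $C_j$ occurs only in $j$-pairs, once in each.

For each $i\in[m]$ we define three stars $S_i^+$, $S_i^-$, and $R_i$. Each has a center of color $\emptyset$, $i$ leaves of color $\{1\}$, and $m+1-i$ leaves of color $\{2\}$. Each also has $2\|v_i\|$ further leaves:
\begin{itemize}
\item in $S_i^+$, they consist of $v_i(j)$ many $j$-pairs for each $j\in[d]$;
\item in $S_i^-$, they consist of $\|v_i\|$ many $0$-pairs;
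\item in $R_i$, they all have color $\emptyset$.
\end{itemize}
The host consists of all stars $S_i^+$ and $S_i^-$. The pattern consists of all stars $R_i$ together with isolated vertices, which form $\tau(j)$ many $j$-pairs for each $j\in[d]$ and $V-\|\tau\|$ many $0$-pairs. These graphs have $O(m^2+V)$ vertices. By Lemma~\ref{lem:apex}, it suffices to show that this colored instance is equivalent to the given one.

The center of $R_i$ must be mapped to a center. Its leaves of colors $\{1\}$ and $\{2\}$ then force it into $S_i^+$ or $S_i^-$. It fits into each of these two stars and fills it completely. So an embedding of the pattern stars leaves exactly one of $S_i^+$ and $S_i^-$ unused for every $i$. Let $I$ be the set of indices $i$ for which $S_i^+$ is unused. Every subset of $[m]$ can occur as $I$.

The unused host vertices consist of $\sum_{i\in I}v_i(j)$ many $j$-pairs for each $j\in[d]$, of $V-\sum_{i\in I}\|v_i\|$ many $0$-pairs, and of vertices whose colors are disjoint from $A$. If $\sum_{i\in I}v_i=\tau$, the isolated pattern vertices clearly fit.

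Conversely, suppose that they fit. The sum of $|\col(\cdot)\cap A|$ equals $V|A|$ both over the isolated pattern vertices and over the unused host vertices. This quantity cannot decrease when a vertex is replaced by its image. Hence each isolated pattern vertex $u$ has an image $v$ with $\col(v)\cap A=\col(u)$, and every unused host vertex whose color meets $A$ is such an image. Counting the vertices of color $C_j$ gives $\tau(j)=\sum_{i\in I}v_i(j)$ for every $j\in[d]$.
\qed
\end{proof}

By the sparsification lemma~\cite{IPZ01}, ETH gives a constant $\delta>0$ such that \textsc{3-Sat} has no $O(2^{\delta s})$-time algorithm, where $s$ is the number of variables plus the number of clauses. The randomized ETH gives the same for randomized algorithms.

\begin{corollary}\label{cor:lower}
\SI{} on graphs of $P_4$-hitting number at most $k$ is W[1]-hard parameterized by $k$. Assuming ETH, for every sufficiently large fixed $k$ it cannot be solved in time $O(n^{\delta2^k/64})$. The same bound holds for randomized algorithms under the randomized ETH.
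\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:mss} with $k=\lceil\log_2(d+1)\rceil+3$.

For the time bound, we start from the textbook reduction of \textsc{3-Sat} to \textsc{Subset Sum}. Use $s$ coordinates, one for each variable and one for each clause. For each literal, take the $0/1$ vector with ones at its variable and at the clauses containing it. For each clause, take two copies of its unit vector. The target has entry $1$ at each variable and entry $3$ at each clause. Some subfamily of these $2s$ vectors sums to the target if and only if the formula is satisfiable.

The sum of all the vectors has entries at most $5$. Put $d=2^{k-4}$, split the coordinates into $d$ groups of size at most $\lceil s/d\rceil$, and read each group as a number in base $6$. No carries occur, so this gives an equivalent instance of dimension $d$ with entries less than $6^{\lceil s/d\rceil}$.

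For fixed $k$, Theorem~\ref{thm:mss} now yields graphs of order at most $N$, where $N=O(s^2\,6^{s/d})$. They are built in time $N^{O(1)}$, with an exponent independent of $k$. For large $k$, an algorithm as in the statement would therefore decide the formula in time
\[
O\bigl(N^{\delta2^k/64}\bigr)=s^{O(1)}\,6^{\delta s/4}=O(2^{\delta s}),
\]
contrary to the choice of $\delta$.
\qed
\end{proof}

Taking $k=p-1$ gives the lower bounds of Theorem~\ref{thm:exponent}, with $\varepsilon=\delta/128$. The proofs of Theorems~\ref{thm:single} and~\ref{thm:exponent} are now complete.

\section{Forbidding a family of graphs}\label{sec:family}

In this section we prove Theorem~\ref{thm:monotone}. Its hardness part follows from Proposition~\ref{prop:known}(a) and Theorem~\ref{thm:brooms}, since every star is a subgraph of an $\ell$-broom.

For the algorithmic part, fix a monotone class $\mathcal C$ that omits some linear forest and, for every $\ell$, omits some disjoint union of $\ell$-brooms. All constants in this section may depend on $\mathcal C$. Call a vertex $z$ of a graph $D$ a \emph{$c$-hub} if every component of $D-z$ has at most $c$ vertices.

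\begin{lemma}\label{lem:hub}
There is a constant $c$ such that, given $G\in\mathcal C$, we can find in polynomial time a set $T$ of at most $c$ vertices for which every component of $G-T$ has a $c$-hub.
\end{lemma}
\begin{proof}
Every linear forest is a subgraph of a path. So there is an $L\ge2$ such that all graphs in $\mathcal C$ are $P_L$-free. Similarly, there is an $r\ge1$ such that all graphs in $\mathcal C$ are $rB_\ell(r,r)$-free for every $\ell\in[L]$.

Find by brute force a maximal family of disjoint subgraphs of $G$, each isomorphic to $B_\ell(r,r)$ for some $\ell\in[L]$. Let $T$ be its vertex set. The family has fewer than $rL$ members, so $|T|\le rL(2r+L+1)$.

Put $\Delta=2r+L$. Suppose that a component $D$ of $G-T$ contains two vertices of degree at least $\Delta$ in $D$. A path in $D$ between them has fewer than $L$ vertices, so each of its ends has at least $2r$ neighbors in $D$ outside the path. Choosing $r$ private neighbors for each end gives a copy of some $B_\ell(r,r)$ with $\ell\in[L]$. This contradicts maximality.

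Let $z$ be a vertex of maximum degree in $D$. Then $D-z$ is $P_L$-free and has maximum degree less than $\Delta$, so its components have at most $\Delta^L$ vertices. We take $c=\max\{rL(2r+L+1),\Delta^L\}$.
\qed
\end{proof}

Fix $c$ and a bound on the size of the ground set of colors. Call a connected colored graph \emph{small} if it has at most $c$ vertices, and \emph{large} otherwise. Up to color-preserving isomorphism there is a constant number of small graphs, which we call \emph{types}. The \emph{profile} of a disjoint union of small graphs is the vector that counts its components of each type.

\begin{lemma}\label{lem:onehub}
For colored graphs $R$ and $D$, where $D$ has a $c$-hub, we can decide whether $R\preceq D$ in polynomial time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:guess} to the set consisting of a $c$-hub of $D$. This adds one element to the ground set. It leaves polynomially many instances $(D',R')$ in which all components $D_1,\dots,D_q$ of the host $D'$ are small. We reject such an instance if $R'$ has a large component.

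Otherwise, let $U_i$ be the set of profiles of colored graphs that embed into $D_i$. Since $D_i$ has at most $c$ vertices, we can find $U_i$ by brute force. Now $R'\preceq D'$ if and only if the profile of $R'$ lies in the sumset $U_1+\dots+U_q$. We compute the partial sums $U_1+\dots+U_i$ one after another. Each consists of vectors of constant dimension with entries at most $|V(D)|$, and so has polynomial size.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:monotone}]
Take $c$ and $T$ from Lemma~\ref{lem:hub}, and apply Lemma~\ref{lem:guess} to $T$. This gives polynomially many colored instances $(G',Q')$ in which every component of $G'$ has a $c$-hub. Fix one of them.

Let $X$ be the set of components of $G'$, and let $Y$ be the set of large components of $Q'$. The image of a large component must contain the hub of the host component that receives it. Hence no member of $X$ can receive two members of $Y$. We discard the instance if $|Y|>|X|$. Otherwise we add empty graphs to $Y$ until $|Y|=|X|$.

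Let $w^*$ be the profile of the union of the small components of $Q'$. For a vector $w$ with $0\le w\le w^*$, let $Q_w$ be a disjoint union of small graphs with profile $w$. For $D\in X$ and $K\in Y$, define
\[
W(D,K)=\{\,w : 0\le w\le w^*\text{ and }K\cup Q_w\preceq D\,\}.
\]
There are polynomially many vectors $w$, so Lemma~\ref{lem:onehub} computes all these sets in polynomial time.

An embedding of $Q'$ gives a selection of weight $w^*$. To see this, pair each $D\in X$ with the large component that it receives, or with an empty graph if it receives none, and choose the profile of the small components that it receives. Conversely, a selection of weight $w^*$ distributes all components of $Q'$ among the components of $G'$ so that each share embeds. Thus $Q'\preceq G'$ if and only if such a selection exists. The number of types is constant, so Lemma~\ref{lem:selection} completes the reduction.
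\qed
\end{proof}

For forbidden minors the criterion takes a simpler form.

\begin{corollary}
Let $\mathcal C$ be the class of graphs that exclude all members of a family $\mathcal H$ as minors, or all of them as topological minors. If $\mathcal H$ contains a linear forest and also a $P_5$-free forest, possibly the same graph, then \SI{} on $\mathcal C$ is solvable in randomized polynomial time. Otherwise, it is NP-complete.
\end{corollary}
\begin{proof}
Minors of linear forests are linear forests, and minors of disjoint unions of double stars are $P_5$-free forests. So if $\mathcal H$ lacks a graph of either kind, then $\mathcal C$ is on the hard side of Theorem~\ref{thm:monotone}. Conversely, every component of a $P_5$-free forest is a subgraph of a double star. Such a forest is therefore a topological minor of a disjoint union of $\ell$-brooms, for every $\ell$. So if $\mathcal H$ contains graphs of both kinds, then $\mathcal C$ is on the tractable side.
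\qed
\end{proof}

\section{Structural parameterizations and derandomization}

Our results determine the complexity of \SI{} in terms of the $P_4$-hitting number $k$. By Theorems~\ref{thm:pP4} and~\ref{thm:bem}, the problem is in P for $k\le1$ and is equivalent to \BEM{} for every fixed $k\ge2$. By Corollary~\ref{cor:lower}, the exponent in the randomized $n^{O(2^k)}$-time algorithm of~\cite{BHK20} is optimal up to a constant factor under the randomized ETH. The fixed-parameter algorithm for vertex integrity also cannot be extended to allow arbitrarily large stars among the remaining components, unless $\mathrm{FPT}=\mathrm{W}[1]$.

The remaining step towards a dichotomy between P and NP-complete is a deterministic polynomial-time algorithm for \BEM{}. If the claim of~\cite{Du26} is correct, our reductions give this dichotomy for all monotone classes. They also make the algorithm of Theorem~\ref{thm:exponent} deterministic. Conversely, Theorem~\ref{thm:bem} shows that such an algorithm cannot be avoided, already for $3P_4$-free graphs.

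\end{document}
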